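\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Kh}{\operatorname{Kh}}
\newcommand{\rKh}{\widetilde{\operatorname{Kh}}}
\newcommand{\BN}{\operatorname{BN}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tev}{\tau_{\mathrm{ev}}}
\newcommand{\tod}{\tau_{\mathrm{odd}}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{The Khovanov homology of mutant knots and Bar-Natan torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the effect of an arbitrary Conway mutation on the unreduced Khovanov homology of a knot, over any field of characteristic other than two. Count the torsion summands of order at least two in the Bar-Natan homology of the knot, separately in even and in odd homological degrees. We show that the Betti numbers change, in total, by at most four times the smaller count. When one count vanishes, the Khovanov homology is preserved by every sequence of mutations.

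It follows that having Bar-Natan torsion order at most one is a mutation invariant. We also extend, for knots, a theorem of Loebl and Moffatt on independence of planar embeddings to a class of signed graphs. The general case of mutation invariance is not settled.
\end{abstract}

\maketitle

\section{Introduction}

A plane graph with signed edges determines a link, and changing the embedding of the graph by a flip changes the link by a Conway mutation. The Jones polynomial does not notice this, since it can be computed from the abstract signed graph. M.~Loebl and I.~Moffatt \cite{LM} proved a homological version of this fact. They showed that the Poincar\'e polynomial of their chromatic homology of a plane graph does not depend on the embedding. The heart of their proof is that flips preserve the rational Khovanov homology of an alternating link. For this they used E.~S.~Lee's theorem \cite{Le}, which expresses that homology through classical invariants.

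No such formula exists for a general knot, and one is left with a well known question: does mutation preserve the Khovanov homology of a knot? S.~Wehrli \cite{We1} showed that it need not do so for links, using a mutation which mixes the components. D.~Bar-Natan proposed a strategy for proving invariance, and Wehrli \cite{We2} carried it out in characteristic two. J.~Bloom \cite{Bl} gave an independent proof of that case. More recently A.~Kotelskiy, L.~Watson and C.~Zibrowius \cite{KWZ2} proved that the \emph{reduced} Khovanov homology of a knot is mutation invariant over every field. They used their immersed curve invariants of tangles \cite{KWZ1}.

Away from characteristic two, their theorem does not cover the original unreduced homology. Both homologies are computed from Bar-Natan homology, a module over $\F[H]$. The unreduced one is sensitive to whether a torsion summand $\F[H]/(H^n)$ has $n=1$ or $n\geq 2$. We call summands of the second kind \emph{long}. The theorem of \cite{KWZ2} gives unreduced invariance if neither of two mutants has a long summand. It leaves open the possibility that a mutation creates such summands.

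We prove that the change caused by a mutation is controlled by the long summands that the knot already has. In particular, nothing changes unless these occur in homological degrees of both parities. No condition is placed on the two tangles or on the axis of the mutation.

The proof has two parts. A change in homology can only come from a closed curve which is shared by the invariants of the two tangles and has an odd winding number. We first show that such a curve is a polygon of a very restricted shape. We then encode the corners of the polygon in a closed plane curve. Its rotation number prevents it from being embedded, and a double point produces long summands in \emph{both} mutants. This falls short of a full answer to the question above, because we cannot decide whether these polygons occur (see Remark~\ref{rem:limit}).

\medskip

Section~\ref{sec:prelim} recalls what we need from \cite{KWZ1,KWZ2} and states the results. In Section~\ref{sec:hom} we construct a sequence of homotopies by sliding a dot along a strand. The shape of a shared curve is found in Section~\ref{sec:shape}, and the torsion that it forces in Section~\ref{sec:torsion}. Section~\ref{sec:final} completes the proof and returns to plane graphs.

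\section{Some preliminaries}\label{sec:prelim}

Throughout, $\F$ is a field of characteristic other than two. Extending the field changes none of the numbers we study, so we take $\F$ to be algebraically closed.

\subsection{Knot homologies}

The reduced Bar-Natan homology $\BN(K)$ of a knot is the homology of a bigraded complex of free $\F[H]$-modules. It is the sum of one free module and finitely many modules $\F[H]/(H^n)$. Up to fixed grading shifts, the cone of $H$ on this complex computes the reduced Khovanov homology $\rKh(K)$, and the cone of $H^2$ computes the unreduced homology $\Kh(K)$; see \cite{BN,KWZ1}.

Let $\tau^i(K)$ be the number of long summands in homological degree $i$. Let $\tev(K)$ and $\tod(K)$ be the sums of these numbers over even and over odd $i$. Comparing the two cones gives
\begin{equation}\label{eq:excess}
\dim\Kh^i(K)-\dim\rKh{}^i(K)=\delta_{i,0}+\tau^i(K)+\tau^{i+1}(K).
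\end{equation}
We write $P(K)=\sum t^iq^j\dim\Kh^{i,j}(K)$. For a Laurent polynomial $f$, we let $\|f\|$ be the sum of the absolute values of its coefficients.

\subsection{Words and band complexes}

Let $\B$ be the path algebra of the quiver with vertices $\bullet$ and $\circ$, a loop $D$ at each vertex, and an arrow $S$ in each direction between them, modulo $DS=SD=0$. The vertices stand for the two crossingless tangles with four ends, $S$ for the saddle and $D$ for a dot. Put
\[
x=D_\bullet,\qquad y=D_\circ,\qquad z=S^2,\qquad H=x+y-z.
\]
These elements are central. All complexes over $\B$ are finite and bigraded. We write $\Hom(M,N)$ for the homology of the complex of morphisms from $M$ to $N$. The \emph{constant term} of a component of a morphism is the coefficient of the idempotent.

A \emph{cyclic word} $\gamma$ is a cycle of generators, each of type $\bullet$ or $\circ$. Neighbours are joined by an arrow, and the labels of the arrows are alternately powers of $D$ and powers of $S$. Reading around the cycle, we give an arrow a negative exponent if it points backwards. Its \emph{length} is the absolute value of the exponent. We assume that $\gamma$ is not a proper power.

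The \emph{band complex} $B(\gamma,\lambda,n)$, where $\lambda\in\F^\times$, has a copy of $\F^n$ at each generator. Every arrow carries the identity matrix except one, which carries a Jordan block with eigenvalue $\lambda$. We call $n$ the \emph{rank}. \emph{String complexes} are defined in the same way from linear words, with $n=1$ and no parameter.

Let $w_x$ and $w_y$ be the sums of the exponents of $x$ and of $y$ in $\gamma$, and let $w_z$ be half the sum of the exponents of $S$. The quantum and homological gradings force
\begin{equation}\label{eq:graded}
w_x+w_y+w_z=0,\qquad \#\{\text{forward arrows}\}=\#\{\text{backward arrows}\}.
\end{equation}
We call $\gamma$ \emph{odd} if $w_x,w_y,w_z$ are not all even. The automorphism of $\B$ which fixes $S$ and sends $(x,y)$ to $(cx,c'y)$ preserves each string complex up to isomorphism. On a band complex it multiplies $\lambda$ by $c^{w_x}c'^{\,w_y}$.

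\subsection{Tangles}

A tangle $T$ with four ends, one of them marked $*$, has a complex $X(T)$ over $\B$. The \emph{connectivity} of $T$ is the way in which its strands pair the ends; it is that of $\bullet$, that of $\circ$, or diagonal. Our tangles have no closed components. We use the following four results.

\smallskip\noindent
\textbf{(T1) Gluing and mutation} \cite[Theorems 1.5, 1.9 and 9.8]{KWZ1}. Let a Conway sphere split $K$ into tangles $T_1$ and $T_2$. Let $X_1$ be the complex of the mirror image of $T_1$, and let $X_2=X(T_2)$. Then $\BN(K)\cong\Hom(X_1,X_2)$ as $\F[H]$-modules, up to a grading shift. If $K'$ is obtained by mutating $T_2$, then $\BN(K')\cong\Hom(X_1,\sigma X_2)$ with the same shift. Here $\sigma$ fixes $S$ and sends $(x,y)$ to $(\pm x,\pm y)$.

\smallskip\noindent
\textbf{(T2) Classification and pairing} \cite[Theorem 1.5 and Section 5]{KWZ1}. Up to homotopy equivalence, every complex over $\B$ is uniquely a direct sum of string and band complexes. Cyclic words correspond to closed curves on the four-punctured sphere.

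For indecomposable $M$, the space $\Hom(M,B(\gamma,\nu,n))$ is finite dimensional. Its bigraded dimension is independent of $\nu$ unless $M$ is a shift of some $B(\gamma,\lambda,m)$. In that case it is the same for all $\nu\neq\lambda$, and there are $2\min(m,n)$ additional generators when $\nu=\lambda$.

We say that $\gamma$ \emph{occurs} in a complex if some band complex on $\gamma$ is a summand of it.

\smallskip\noindent
\textbf{(T3) Twisting} \cite{KWZ2}. Let $\phi$ be a mapping class of the four-punctured sphere which fixes $*$. If $\gamma$ occurs in $X(T)$, then $\phi(\gamma)$ occurs in $X(\phi(T))$.

\smallskip\noindent
\textbf{(T4) Extension} \cite{KWZ2}; see also \cite{MG}. The algebra $\B$ has a Hochschild cocycle $m_4$ of the kind introduced in \cite{HKK}. It vanishes on four consecutive paths unless they are alternately positive powers of $D$ and $S$, and all have length one except possibly the first or the last (but not both). In that case, if the exceptional path is $S^m$ or $D^m$, the value is $\pm S^{m-1}$ or $\pm D^{m-1}$. In particular the value on $D,S,D,S$ is plus or minus an idempotent.

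On $X(T)$ the chain map $m_4(d,d,d,d)$ is null-homotopic. This is the first order part of the extension of $X(T)$ over the $A_\infty$-deformation of $\B$. A Hochschild class acts naturally, so the same holds on every summand of $X(T)$.

\subsection{The results}

We collect the main statements in one theorem.

\begin{theorem}\label{thm:main}
Let $K$ be a knot, and take all homology over a field of characteristic other than two.
\begin{enumerate}
\item If $K'$ is obtained from $K$ by a Conway mutation, then
\[
\|P(K)-P(K')\|\ \leq\ 4\min\{\tev(K),\tod(K)\}\ \leq\ \dim\Kh(K)-\dim\rKh(K)-1.
\]
\item If $\tev(K)=0$ or $\tod(K)=0$, then every knot obtained from $K$ by a sequence of mutations has the same bigraded Khovanov homology as $K$, and the same numbers $\tau^i$.
\item The property that $H$ annihilates the torsion of $\BN(K)$ is invariant under mutation.
\item If some plane embedding of a connected signed graph gives a knot as in {\rm(2)}, then all of its plane embeddings give the same Khovanov homology.
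\end{enumerate}
\end{theorem}

Statement (1) rests on Propositions~\ref{prop:shape} and~\ref{prop:torsion} and is proved in Subsection~\ref{ss:proof}. The other statements are deduced in Subsection~\ref{ss:cons}.

\section{Construction of the homotopies}\label{sec:hom}

It is well known that a dot can be moved through a crossing up to homotopy \cite{HN,BS}. Higher homotopies of this kind appear in \cite{LS,GHM}. We need a whole sequence of them, and give a direct construction. We write $[d,\cdot\,]$ for the differential on morphisms.

\begin{lemma}\label{lem:tower}
Let $M$ be a summand of $X(T)$. If $T$ has connectivity $\circ$, then $M$ has endomorphisms $h_0=1,h_1,h_2,\ldots$ such that
\begin{equation}\label{eq:tower}
[d,h_j]=\begin{cases}x\,h_{j-1}&\text{for odd }j,\\ (z-y)\,h_{j-1}&\text{for even }j>0.\end{cases}
\end{equation}
For connectivity $\bullet$ the same holds with $x$ and $y$ exchanged. For the diagonal connectivity, $z$ is null-homotopic on $M$.
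\end{lemma}

\begin{proof}
Since $x,y,z$ are central, these statements pass to homotopy equivalent complexes and to summands. So we may work with the cube of resolutions of a diagram.

Let $\xi_p$ be the dot at a point $p$ of the diagram. Then $\xi_p^2=H\xi_p$ and $\xi_*=0$, and a tube joining $p$ to $p'$ equals $\xi_p+\xi_{p'}-H$. Put $u_p=2\xi_p-H$. If $p$ and $p'$ are opposite ends of a crossing, then twice the reversed saddle at that crossing, with the usual signs, is a map $\zeta$ with
\[
[d,\zeta]=u_p+u_{p'},\qquad (u_p-u_{p'})\zeta=0.
\]

Let $e$ be the other end of the strand containing $*$, and put $a=u_e$. Move a point $p$ along the strand from $e$ to $*$. Put $b=(-1)^ru_p$, where $r$ counts the passages through crossings so far. We construct maps with $h_0=1$, $h_{-1}=0$ and
\begin{equation}\label{eq:ab}
[d,h_j]=\bigl(a+(-1)^jb\bigr)h_{j-1}.
\end{equation}
At the start $a=b$, and we take $h_j=0$ for $j>0$. When $b$ changes to $b'$ at a crossing, choose the sign of $\zeta$ so that $[d,\zeta]=b-b'$. We also have $b\zeta=-b'\zeta$. Set $h'_j=h_j-(-1)^j\zeta h_{j-1}$. Then
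\begin{align*}
[d,h'_j]&=\bigl(a+(-1)^jb'\bigr)h_{j-1}+(-1)^j\bigl(a-(-1)^jb\bigr)\zeta h_{j-2}\\
&=\bigl(a+(-1)^jb'\bigr)h'_{j-1},
\end{align*}
which is \eqref{eq:ab} for $b'$.

If the connectivity is $\circ$, then $\xi_e=x$ and the final $r$ is even. Thus $a-b=2x$ and $a+b=2(z-y)$, and rescaling the $h_j$ gives \eqref{eq:tower}. The case $\bullet$ is the same. In the diagonal case $\xi_e=x+y$ and $r$ is odd, so $a-b=2z$.
\end{proof}

\begin{lemma}\label{lem:words}
Suppose that $\gamma$ occurs in $X(T)$, where $T$ has connectivity $\circ$.
\begin{enumerate}
\item Every $x$-arrow of $\gamma$ has length one.
\item Every maximal directed path in $\gamma$ with labels $x,z,x,\ldots,z,x$ is adjacent to an $S$-arrow of length one.
\end{enumerate}
For connectivity $\bullet$ the same holds with $y$ in place of $x$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:tower} on the band complex. If a generator $g$ met an $x$-arrow of length at least two, then $x$ could not appear in the component of $[d,h_1]$ from $g$ to itself. This proves (1).

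For (2), let the path be $g_0\to g_1\to\cdots\to g_{2r-1}$, and suppose that both adjacent $S$-arrows have length at least two. Let $c_j(a,b)$ be the constant term of $h_j$ from $g_a$ to $g_b$. We claim that for every $j$ there are $a,b\in[0,2r-1]$ with $a$ odd, $a-b=j$ and $c_j(a,b)\neq0$. This is absurd for $j\geq 2r$.

The claim holds for $j=0$. Let $(a,b)$ be such a pair for $j-1$. We suppress the invertible matrices on the arrows.

If $j$ is odd, then $b$ is odd. No $x$-arrow leaves $g_a$. So the coefficient of $x$ from $g_a$ to $g_b$ in \eqref{eq:tower} gives $c_j(a,b-1)\neq0$.

If $j$ is even, then $b$ is even, and the coefficient of $z$ gives
\[
c_j(a,b-1)\pm c_j(a+1,b)=\pm c_{j-1}(a,b)\neq0.
\]
An outer generator $g_{-1}$ or $g_{2r}$ appears here only if a $z$-arrow extends the directed path to it. By maximality, an $x$-arrow then leaves $g_{-1}$, or enters $g_{2r}$. In the first case, the coefficient of $x$ from $g_a$ to the target of that arrow shows that $c_j(a,-1)=0$. In the second, the coefficient of $x$ from its source to $g_b$ shows that $c_j(2r,b)=0$.

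So one of the two terms is nonzero and has its indices in range. If it is the first, we are done. If it is the second, the coefficient of $x$ from $g_{a+1}$ to $g_{b+1}$ gives $c_j(a+2,b+1)\neq0$.
\end{proof}

\section{Properties of shared curves}\label{sec:shape}

\subsection{Taut curves}

Identify the four-punctured sphere with the quotient of $\mathbb R^2\smallsetminus\mathbb Z^2$ by the group generated by the half-turns about lattice points. Give the names $z$, $x$, $y$, $*$ to the lattice points congruent modulo two to $(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$.

Join each $*$ to its eight neighbours by straight \emph{cuts}. The cuts divide the sphere into two discs, $\bullet$ and $\circ$, and their dual graph is the quiver of $\B$. When a curve crosses a cut ending at $x$, $y$ or $z$, it spells the letter $x$, $y$ or $S$. The exponent is $+1$ if the curve moves anticlockwise about that end, and $-1$ otherwise. This is the correspondence between curves and words in (T2).

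Mapping classes fixing $*$ are induced by affine maps. Those fixing every puncture come from the level two congruence subgroup $\Gamma(2)$. This group is transitive on primitive vectors of a given parity. It can also carry any open interval of slopes onto one which contains the four slopes of the cuts. Twists which fix $x$ and $*$ preserve the connectivity $\circ$, and a twist which exchanges $x$ with $z$ turns it into the diagonal connectivity. The same holds for $y$ and $\bullet$.

Simple closed curves, including the peripheral ones, have $w_x+w_y+w_z\neq0$. So a curve satisfying \eqref{eq:graded} is not simple. It can be pulled tight against the punctures in a unique way, as in the peg-board diagrams of \cite{HRW}. The resulting \emph{taut} curve consists of straight segments between lattice points. It goes round each lattice point that it meets through a signed angle $\theta$, where $|\theta|\geq\pi$. It has a \emph{corner} there if $|\theta|>\pi$. A taut curve forms no bigon with a cut, so it spells the reduced word.

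\begin{proposition}\label{prop:shape}
Suppose that $\gamma$ occurs in the complex of a tangle with connectivity $\bullet$, and also in that of a tangle with connectivity $\circ$. Then there is a type $p\in\{x,y,z\}$ with the following property. The taut curve is a concatenation of straight segments with both ends of type $p$, each having exactly one interior lattice point, and that point is of type $*$.
\end{proposition}

\begin{proof}
By (T3) we may apply elements of $\Gamma(2)$ freely.

Suppose there is a corner at $x$. After twisting, the curve crosses two cuts in succession as it goes round that point. This gives an $x$-arrow of length at least two, contrary to Lemma~\ref{lem:words}(1). Likewise there is no corner at $y$.

That there is no corner at $*$ is the no-wrapping argument of \cite{KWZ2}, which we recall. After twisting, the curve would cross eight cuts in succession at that point. The word would then contain a directed path of six arrows of length one. Only one directed path of four arrows leaves the second generator of this path, and it contributes an invertible constant term to $m_4(d,d,d,d)$. A null-homotopic endomorphism of a band complex has no constant terms, so this contradicts (T4).

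Suppose next that a primitive segment of the curve joins a point $x$ to a point $y$ or $z$. Extend it to a maximal straight run. This run is either the whole curve, or it lies on a line through points $x$ and $z$ and ends in corners at $z$. By a twist fixing $x$ and $*$, we may assume that it lies on a horizontal line through points $x$ and $z$. Along the run the curve spells $x^{\pm1}$ and $S^{\pm2}$ alternately.

On leaving the run at a corner, the curve spells $S^m$ with $|m|\geq2$. If $|m|=2$, then the curve has turned past the horizontal, so the next letter is $x$ with the sign opposite to that of $m$. Hence a directed path $x,z,\ldots,x$ which begins inside the run cannot leave it at either end. Both $S$-arrows adjacent to it have length at least two, contrary to Lemma~\ref{lem:words}(2).

By symmetry, no primitive segment joins $y$ to $z$. So every primitive segment has one end at $*$. The curve goes straight through each $*$, and the result follows.
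\end{proof}

\subsection{Polygons}

We call a curve a \emph{polygon} if it satisfies \eqref{eq:graded} and has the form in Proposition~\ref{prop:shape} with $p=z$.

A \emph{chain} of a polygon is a maximal straight sequence of its segments along which all interior lattice points are passed on the same side. The \emph{length} $k$ of the chain is its number of segments. Orient the polygon. The \emph{sign} $\ep$ of the chain is $+1$ if it passes these points clockwise, and $-1$ otherwise.

Consecutive chains meet at a point $z$, which we call a \emph{joint}. There is at least one joint, because the curve is not simple. A joint has an angle $\theta$ and a sign $s=\sgn\theta$. It is a single $S$-arrow of the word, pointing forwards if $s=+1$. Put
\[
E=\sum_{\text{chains}}\ep k.
\]

\begin{lemma}\label{lem:sums}
Every polygon satisfies
\[
\sum_{\text{joints}}(\theta-s\pi)=0,\qquad w_x=w_y=E,\qquad
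\sum_{\text{joints}}s+\sum_{\text{chains}}\ep=-2E.
\]
\end{lemma}

\begin{proof}
The first sum is the total turning of the taut curve in the flat metric. Another representative follows the horizontal and vertical unit segments at the points $z$. It goes round a puncture through the angle $m\pi$ for each arrow $D^m$, and through $m\pi/2$ for each arrow $S^m$. Each arrow contributes that angle, minus $\pi\sgn m$, to the turning. By \eqref{eq:graded} the total is zero. Both representatives lift to embedded lines in the universal cover, so they are regularly homotopic and have the same turning.

An anticlockwise loop about $z$ has $(w_x,w_y,w_z)=(0,0,1)$, and a clockwise loop about $*$ has $(1,1,1)$. In the sphere, each segment of the polygon is a thin loop about $*$. The total angle at $z$ is $\sum\theta-\pi\sum\ep(k-1)$. Hence $w_x=w_y=E$ and
\[
w_z=E+\sum s-\sum\ep(k-1)=\sum s+\sum\ep .
\]
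Now apply \eqref{eq:graded}.
\end{proof}

In particular, a polygon is odd exactly when $E$ is odd.

\begin{lemma}\label{lem:joint}
Suppose that an odd polygon occurs in the complex of a tangle. Let a chain of sign $\ep$ and length $k$ be followed, at a joint with $|\theta|=\pi$, by a chain of sign $-\ep$ and length $k'$. Then $k\neq k'$ and $s=\ep\sgn(k-k')$.
\end{lemma}

\begin{proof}
Twist so that the two chains have slope $-1$. A positive chain of length $k$ then spells $xSy\,(S^{-1}xSy)^{k-1}$. The joints at its ends have length at least two. The joint between our two chains has length exactly two.

Suppose first that $\ep=+1$. Let the chain at the source of the joint have length $l$, and the one at its target length $l'$. We must show that $l>l'$. Number their generators $a_0,\ldots,a_{4l-1}$ and $b_0,\ldots,b_{4l'-1}$, starting from the joint $a_0\to b_0$. The first chain is
\[
a_0\xleftarrow{y}a_1\xleftarrow{S}a_2\xleftarrow{x}a_3\xrightarrow{S}a_4\xleftarrow{y}a_5\xleftarrow{S}\cdots,
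\]
and the second has the same form.

By (T4) we have $m_4(d,d,d,d)=[d,\eta]$ for some $\eta$. We shall compare the coefficients of paths of length one in the components
\begin{equation}\label{eq:list}
a_{i+3}\to b_i\quad(i\equiv0\bmod4),\qquad a_{i+5}\to b_i\quad(i\not\equiv3\bmod4).
\end{equation}
The path $a_3\to a_2\to a_1\to a_0\to b_0$ contributes $\pm S$ to the first of these.

No other term of $m_4(d,d,d,d)$ contributes to \eqref{eq:list}. Such a term would come from a path which leaves the first chain by its far joint and enters the second by its far joint. The path can have only one arrow of length greater than one, so these two joints coincide. It then runs from $a_{4l-1}$ to $b_{4l'-4}$, and this is in the list only if $l=l'$. The polygon would consist of these two chains alone and would have $E=0$.

The term $a_3\to b_0$ can appear in $[d,\eta]$ only if an $S$-arrow of length one leaves $a_3$. So $l\geq2$, and $\eta$ has a nonzero constant term from $a_4$ to $b_0$.

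Now suppose that $\eta$ has a nonzero constant term from $a_{i+4}$ to $b_i$, where $i<4l'-1$. If $i\not\equiv3$, the vanishing of the component $a_{i+5}\to b_i$ gives one from $a_{i+5}$ to $b_{i+1}$. If $i\equiv3$, we use the component $a_{i+4}\to b_{i+1}$. It can vanish only if an $S$-arrow of length one leaves $a_{i+4}$, so that the first chain continues, and again there is a nonzero constant term from $a_{i+5}$ to $b_{i+1}$. By induction the first chain contains $a_{4l'+3}$. Hence $l>l'$.

If $\ep=-1$, the same argument with all arrows reversed shows that the chain at the target of the joint is the longer one.
\end{proof}

\section{Polygons and torsion}\label{sec:torsion}

In this section $\gamma$ is an odd polygon which occurs in the complex of some tangle.

\subsection{The meander of a polygon}

Fix a lift of the puncture $z$ to the universal cover. A \emph{ray} is an infinite path without backtracking which starts there. Rays are linearly ordered, increasing anticlockwise. We write $\rho\mapsto\rho+\pi$ for the deck transformation which turns once about the puncture.

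The order can be read from words, or from taut representatives.

\smallskip\noindent
\textbf{(O1)} The cuts divide a neighbourhood of the puncture into sectors, numbered by the integers, and $+\pi$ adds two to this number. First compare the sectors. Within a sector, compare the words at their first differing arrow, using the order
\[
1\prec2\prec3\prec\cdots\prec-3\prec-2\prec-1
\]
on exponents. (A similar order is used in \cite{DHST}.)

\smallskip\noindent
\textbf{(O2)} First compare the initial directions, which are real numbers. If they agree, compare the first differing angles. Positive angles come before negative ones, and angles of one sign are in their usual order.

\smallskip

Each generator of $\gamma$ determines a ray up to multiples of $\pi$, obtained by following $\gamma$ for ever, starting along the $D$-arrow of that generator. Distinct generators give distinct rays, since $\gamma$ is neither a proper power nor conjugate to its inverse. In particular each chain has an \emph{initial} and a \emph{terminal} ray, which enter the chain from its two joints.

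Assign directions $\varphi\in\mathbb R$ to the chains in turn, adding $\theta-s\pi$ at each joint. By Lemma~\ref{lem:sums} this closes up. Lift both rays of a chain so that they have its direction $\varphi$. We say that its initial ray has \emph{position} $(\varphi,\ep k)$, and its terminal ray has position $(\varphi,-\ep k)$.

By (O2), rays with different positions are ordered lexicographically by position. Indeed, a ray of position $(\varphi,k)$ with $k>0$ begins with a run of angles $-\pi$, which is the largest angle in (O2), and this run is longer when $k$ is larger. A ray of position $(\varphi,-k)$ begins in the same way with the smallest angle, $\pi$.

At every joint the following holds.
\begin{equation}\label{eq:dir}
\parbox{0.8\textwidth}{From the terminal ray of a chain to the initial ray of the next, the position strictly increases if $s=+1$ and strictly decreases if $s=-1$.}
\end{equation}
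This is clear if $|\theta|>\pi$. If $|\theta|=\pi$ and both chains have sign $\ep$, then $s=\ep$ by the maximality of chains, and the second coordinate moves from $-\ep k$ to $\ep k'$. If the signs differ, then \eqref{eq:dir} is Lemma~\ref{lem:joint}.

Mark these rays, in order, as points of a horizontal line in a plane. Draw a lower semicircle between the two rays of each chain, and an upper semicircle between the two rays of each joint. We obtain an oriented closed curve, the \emph{meander} of $\gamma$.

\begin{lemma}\label{lem:cross}
Two of the upper semicircles cross.
\end{lemma}

\begin{proof}
Suppose first that the meander is embedded, and orient $\gamma$ so that the meander runs clockwise. By \eqref{eq:dir} an upper semicircle turns through $-s\pi$. A lower one runs from right to left exactly when $\ep=+1$, so it turns through $-\ep\pi$. The total turning is $-2\pi$, and Lemma~\ref{lem:sums} gives $E=-1$.

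On the other hand, the lower semicircles with a given $\varphi$ are nested, with $k$ weakly decreasing inwards, and no other lower semicircle surrounds them. The outermost borders the unbounded region, so it has $\ep=+1$. The signs then alternate. Each such family therefore contributes a non-negative amount to $\sum\ep k$, and $E\geq0$. This contradiction shows that the meander has a crossing.

It remains to treat a crossing of two lower semicircles. The two chains must have the same $\varphi$ and $k$. Let their rays of position $(\varphi,k)$ be $a<a'$, and let their other rays be $b$ and $b'$. Crossing means that $b<b'$. Let the upper semicircles at $b$ and $b'$ end at $e$ and $e'$.

The rays $a$ and $a'$ agree along the chains. They then pass through the joints at $b$ and $b'$, and continue as $e$ and $e'$. By \eqref{eq:dir}, each of $e,e'$ lies above both $b$ and $b'$ if the angle at its joint, read in this direction, is positive. Otherwise it lies below both. So by (O2) the inequality $a<a'$ leaves three possibilities:
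\[
b<b'<e<e',\qquad e<e'<b<b',\qquad e'<b<b'<e.
\]
In each of them the upper semicircles at $b$ and $b'$ cross.
\end{proof}

\subsection{Torsion from a crossing}

We recall the mechanism behind the graph maps of \cite{ALP}. Let $M$ and $N$ be band complexes on $\gamma$, and let $p$ now denote the number of arrows of $\gamma$. For a generator $g$, write $g=g_0,g_1,g_2,\ldots$ for the generators along its ray.

Let $f$ and $g$ be distinct generators of the same type. Put their rays $\rho_f,\rho_g$ in one sector, and suppose that their words agree in exactly the first $r$ arrows. Then $r\leq p-2$, since by \eqref{eq:graded} any $p-1$ arrows determine the last one. We regard the $f_i$ as lying in $M$ and the $g_i$ as lying in $N$.

\begin{lemma}\label{lem:graph}
\begin{enumerate}
\item If $\rho_f<\rho_g$, then every matrix $\psi$ extends linearly to a homogeneous morphism $F$ with the following properties. Its components are constant terms $f_i\to g_i$ for $0\leq i\leq r$, the first being $\psi$, and at most one more term $f_{r+1}\to g_{r+1}$. The label of that term is a positive power of the letter on the $(r+1)$-st arrows. The only terms of $[d,F]$ are composites of $\psi$ with an $S$-arrow entering $f$ or leaving $g$.
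\item If $\rho_f>\rho_g$ and a morphism $G$ has a nonzero constant term $f\to g$, then $[d,G]$ has a nonzero term $f_i\to g_l$ with $|i-l|=1$ and $\min(i,l)\leq r$. Its label is a positive power of the letter on the arrow between $f_i$ and $f_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along a pair of equal arrows, the corresponding term of the differential of a morphism vanishes exactly when its constant terms at the two ends agree, up to sign and the invertible matrices on the arrows. Let the first differing exponents be $m$ for $f$ and $m'$ for $g$.

In (1) we have $m\prec m'$. If $m>0>m'$, no further term is needed. Otherwise we add a term $f_{r+1}\to g_{r+1}$ of length $|m-m'|$.

In (2), we may suppose that the nonzero constant term propagates as far as $f_r\to g_r$. We have $m\succ m'$. If $m'>0$, the resulting term $f_r\to g_{r+1}$ of length $m'$ cannot be cancelled. If $m'<0$, then $m'<m<0$, and the term $f_{r+1}\to g_r$ of length $|m|$ cannot be cancelled.
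\end{proof}

\begin{proposition}\label{prop:torsion}
Let $M=B(\gamma,\lambda,m)$ and $N=B(\gamma,\nu,n)$ be graded alike. Then $z\Hom(M,N)$ has dimension at least $mn$ in a single bidegree. This bidegree depends only on $\gamma$.
\end{proposition}

\begin{proof}
Consider a joint as an arrow $g\to g'$. Lift the rays of $g$ and $g'$ to $\alpha$ and $\beta$, so that the difference of their sectors is the length of the arrow. By \eqref{eq:dir} the lift can be chosen so that the upper semicircle has left end $\alpha$ and right end $\beta-\pi$. Lemma~\ref{lem:cross} thus gives two joints $g\to g'$ and $f\to f'$, with rays $\alpha,\beta$ and $\alpha',\beta'$, such that
\[
\alpha<\alpha'<\beta-\pi<\beta'-\pi .
\]
Let $j\geq0$ be the sector of $\beta-\pi$ minus the sector of $\alpha'$. Both joints have length at least $j+2$.

Let $\psi\colon\F^m\to\F^n$ be nonzero. If $j>0$, let $F$ have the single component $\psi S^j$ from $f$ to $g'$. If $j=0$, let $F$ be given by Lemma~\ref{lem:graph}(1) for the pair $f,g'$. No $S$-arrow enters $f$ or leaves $g'$, so in both cases $F$ is a chain map. It is linear in $\psi$. It therefore suffices to show that $zF$ is not null-homotopic.

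Suppose that $zF=[d,G]$, and consider the term $\psi S^{j+2}$ from $f$ to $g'$. It can arise in only two ways:
\begin{itemize}
\item[(a)] $\alpha$ and $\alpha'$ share a sector, and $G$ has a nonzero constant term $f\to g$;
\item[(b)] $\beta$ and $\beta'$ share a sector, and $G$ has a nonzero constant term $f'\to g'$.
\end{itemize}

In case (a) we have $\alpha'>\alpha$. By Lemma~\ref{lem:graph}(2), $zF$ has a term $f_i\to g_l$ with $|i-l|=1$ and $i,l\leq p-1$. Every label in $zF$ is a power of $S$. Hence $f_i$ and $f_l$ are joined by an $S$-arrow, and $i\neq0$. This is already impossible if $j>0$.

If $j=0$, the term must be $f_i\to g'_i$. Now $g_l=g'_{p-1-l}$, so $\{i,l\}=\{p/2-1,\,p/2\}$. The words of $f$ and $g$ therefore agree in their first $p/2-1$ arrows. So do the words of $f$ and $g'$. Otherwise we would have $i=p/2-1$, and the term would come from the last term of $F$. That term would be a power of $D$, which is killed by $z$.

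The words of $g$ and $g'$ thus agree in their first $p/2-1$ arrows. They run round $\gamma$ in opposite directions and together contain all of its $D$-arrows. So $w_x=w_y=0$, contrary to the assumption that $\gamma$ is odd.

In case (b) we have $\beta'>\beta$, and $zF$ has a term $f'_i\to g'_l$ with $|i-l|=1$ and $l\neq0$. This forces $j=0$ and $f'_i=f_l$. The same reasoning shows that the words of $f$ and $f'$ agree in their first $p/2-1$ arrows, and we reach the same contradiction.
\end{proof}

The point of the proposition is that it holds for all $\lambda$ and $\nu$, whether or not they are equal.

\section{Mutation and independence of planar embeddings}\label{sec:final}

\subsection{Proof of Theorem~\ref{thm:main}(1)}\label{ss:proof}

We use the notation of (T1). Since $K$ is a knot, the two tangles have different connectivities. Choose the parametrisation of the Conway sphere so that they are $\bullet$ for $X_1$ and $\circ$ for $X_2$.

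Decompose $X_1$ and $X_2$ as in (T2), and let $M$ and $N$ range over their indecomposable summands. Then $\BN(K)$ is the sum of the modules $\Hom(M,N)$. By Lemma~\ref{lem:tower}, $y$ is null-homotopic on $M$, and $x$ is null-homotopic on $N$ and on $\sigma N$. So $H$ is homotopic to $-z$ on the morphisms between $M$ and either of these.

Let $M^+$ be the cone of $z^2\colon M\to M$. Up to a common shift,
\[
\Kh(K)\cong\bigoplus\Hom(M^+,N),\qquad \Kh(K')\cong\bigoplus\Hom(M^+,\sigma N).
\]
Call the pair $(M,N)$ \emph{critical} if $M$ and $N$ are band complexes on the same odd curve. We then write $m$ and $n$ for their ranks. The next two lemmas give the theorem.

\begin{lemma}\label{lem:upper}
The bigraded dimensions of $\Hom(M^+,N)$ and $\Hom(M^+,\sigma N)$ agree unless $(M,N)$ is critical. For a critical pair their difference has norm at most $4m$.
\end{lemma}

\begin{proof}
Suppose that they differ. Then $\sigma N\not\cong N$, so $N$ is a band complex on an odd curve $\gamma$, and $\sigma$ negates its eigenvalue. By (T2), $M^+$ has a summand $B(\gamma,\lambda,l)$.

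The map $z^2$ is null-homotopic on $M^+$, and hence on this summand. Rescaling $x$ and $y$ fixes $z$. Since $(w_x,w_y)\neq(0,0)$, it can change $\lambda$ to any nonzero value. So $z^2$ is null-homotopic on $R_\nu=B(\gamma,\nu,l)$ for every $\nu$, and
\[
\dim\Hom(M^+,R_\nu)=2\dim\Hom(M,R_\nu).
\]
By (T2) the left side is larger at $\nu=\lambda$ than at a generic $\nu$. Hence so is the right side, and $M$ is a band complex on $\gamma$.

Counting generators shows that the summands of $M^+$ on $\gamma$ have total rank at most $2m$. A summand of rank $l$ gives at most $2l$ additional generators, and does so for at most one of $N$ and $\sigma N$. This gives the bound $4m$.
\end{proof}

\begin{lemma}\label{lem:lower}
For a critical pair, $\Hom(M,N)$ has at least $mn$ long summands in even homological degrees, and at least $mn$ in odd homological degrees.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:shape} applies to the common curve $\gamma$. We first show that the type it provides is $z$. If it were $x$, a twist exchanging $x$ and $z$ would turn $\gamma$ into an odd polygon, occurring in the complex of a tangle with diagonal connectivity. On that summand $z$ is null-homotopic by Lemma~\ref{lem:tower}, contrary to Proposition~\ref{prop:torsion}. The type $y$ is excluded in the same way. So $\gamma$ is an odd polygon.

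Apply Proposition~\ref{prop:torsion} to $\Hom(M,N)$ and to $\Hom(N,M)$. On both of them $H=-z$. A cyclic torsion summand has dimension at most one in each bidegree, and it meets the image of $H$ only if it is long. So each of the two modules has at least $mn$ long summands in one homological degree. These degrees are $i+r$ and $i-r$, where $i$ depends on $\gamma$ and $r$ is the relative shift of $M$ and $N$.

The endomorphism ring of each vertex of $\B$ is free over $\F[H]$ on $1$ and $D$. The paths from one vertex to the other are free on $S$. Since $D^2=HD$ and $S^2=D-H$, the coefficient of $D$ is a symmetric trace with a perfect pairing. The morphism complexes from $M$ to $N$ and from $N$ to $M$ are therefore dual over $\F[H]$.

Duality takes a summand $\F[H]/(H^a)$ in degree $i-r$ to one in degree $1-i+r$. So $\Hom(M,N)$ has at least $mn$ long summands in each of the degrees $i+r$ and $1-i+r$. These have opposite parities.
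\end{proof}

Summing over the critical pairs, we obtain
\[
\|P(K)-P(K')\|\leq4\sum m\leq4\sum mn\leq4\min\{\tev(K),\tod(K)\}.
\]
By \eqref{eq:excess}, $\dim\Kh(K)-\dim\rKh(K)-1=2\tev(K)+2\tod(K)$. This gives the second inequality of Theorem~\ref{thm:main}(1). \qed

\subsection{Consequences}\label{ss:cons}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)--(4)]
Let $K$ be as in (2), and let $K'$ be obtained from it by one mutation. By (1) we have $P(K')=P(K)$. By the main theorem of \cite{KWZ2}, $\rKh(K')\cong\rKh(K)$ as bigraded spaces. Equation~\eqref{eq:excess} now shows that $\tau^i(K')=\tau^i(K)$ for all $i$. So $K'$ again satisfies the hypothesis, and (2) follows by induction. Statement (3) is the case in which every $\tau^i$ vanishes.

For (4), recall from \cite[Section 6]{LM} that two plane embeddings of a connected graph are related by flips at one or two vertices. A flip at two vertices mutates the associated link, whatever the signs of the edges. For a knot, a flip at one vertex at most reverses a connected summand, and this too is a mutation. Now apply (2).
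\end{proof}

Several topological conditions are known to exclude long summands.

\begin{corollary}
Let $K$ be obtained, by connected sums and mutations, from knots of the following kinds:
\begin{itemize}
\item knots whose reduced Khovanov homology over $\F$ lies on one diagonal;
\item knots which can be unknotted by one proper rational replacement;
\item ribbon knots of fusion number one.
\end{itemize}
Then $\dim\Kh(K)=\dim\rKh(K)+1$, and every sequence of mutations preserves $\Kh(K)$.
\end{corollary}

\begin{proof}
A long summand gives generators of $\rKh$ on two different diagonals, so knots of the first kind have none. For the second and third kinds this follows from the bounds on torsion order in \cite{ILM} and \cite{Sa}. The absence of long summands is preserved by connected sums, by the K\"unneth formula over $\F[H]$. Apply Theorem~\ref{thm:main}(2) and (3), and \eqref{eq:excess}.
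\end{proof}

\begin{remark}\label{rem:limit}
The proof shows that $\Kh$ would be invariant under all mutations of all knots if no odd polygon occurred in the complex of a tangle without closed components. The restrictions of Section~\ref{sec:shape} are not enough to prove this. Take six collinear chains whose values of $\ep k$ are
\[
1,\ -2,\ 1,\ -2,\ 5,\ -2,
\]
with joints as prescribed by Lemma~\ref{lem:joint}. Then $\sum s=-2$, $\sum\ep=0$ and $E=1$, so this is an odd polygon. We do not know whether it, or any other odd polygon, occurs for such a tangle.
\end{remark}

\appendix

\section{Table of notation}

\begin{center}
\begin{tabular}{|c|l|c|}
\hline
symbol & meaning & section\\
\hline
$\tau^i,\ \tev,\ \tod$ & numbers of summands $\F[H]/(H^n)$ with $n\geq2$ & 2.1\\
\hline
$x,\ y,\ z$ & $D_\bullet,\ D_\circ,\ S^2$, and the corresponding punctures & 2.2, 4.1\\
\hline
$w_x,\ w_y,\ w_z$ & winding numbers of a cyclic word & 2.2\\
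\hline
$B(\gamma,\lambda,n)$ & band complex of rank $n$ and eigenvalue $\lambda$ & 2.2\\
\hline
$k,\ \ep$ & length and sign of a chain & 4.2\\
\hline
$\theta,\ s$ & angle and sign of a joint & 4.2\\
\hline
$E$ & $\sum\ep k$ & 4.2\\
\hline
\end{tabular}
\end{center}

\end{document}
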